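# Exact rates and an Edgeworth expansion for hierarchical structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_{n+1}=F(X_{n,1},\dots,X_{n,k})$ be the hierarchical sequence generated by an averaging function. Goldstein proved that the standardized $X_n$ is within $C\gamma^n$ of the normal law in Wasserstein distance, for every $\gamma$ larger than an explicit number $\varphi$. Under the same hypotheses we prove a non-uniform Edgeworth expansion. It needs no Cramér or non-lattice condition unless $F$ is locally an arithmetic mean after a change of variable. The expansion gives the endpoint rate $\varphi^n$ in the Wasserstein and Kolmogorov distances, and the exact asymptotic constants. When the nonzero partial derivatives of $F$ at the limit point are equal, the endpoint rate uses a Dini condition on the Hessian, and we show that it can fail without one.

## 1. Introduction

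### Setting

Let $I$ be a compact interval and $k\ge2$. A continuous function $F:I^k\to I$ is *averaging* if:

* **(A1)** $\min_i x_i\le F(x)\le\max_i x_i$.
* **(A2)** $F$ is nondecreasing in each variable.
* **(A3)** For $x<y$ in $I$ and $i\ne j$, there is $z\in\{x,y\}^k$ with $z_i=x$, $z_j=y$ and $x<F(z)<y$.

Put $X_{n+1}=F(X_{n,1},\dots,X_{n,k})$, where the $X_{n,i}$ are independent copies of $X_n$, and let $\mathbf 1=(1,\dots,1)$. Our standing hypothesis is the following.

**(H)** $F$ is averaging, $X_0$ is nonconstant with values in $I$, and $X_n\to c$ in probability. The function $F$ is $C^2$ in a neighbourhood of $c\mathbf 1$ in $I^k$, and $\alpha=\nabla F(c\mathbf 1)$ has at least two nonzero entries.

As in [4], homogeneous scaled averaging functions reduce to this case by normalization. Write
$$c_n=EX_n,\qquad \sigma_n^2=\operatorname{Var}X_n,\qquad W_n=(X_n-c_n)/\sigma_n,\qquad s_n=EW_n^3 .$$
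By (A1) and (A2), $\alpha_i\ge0$ and $\sum\alpha_i=1$. Put
$$S=\{i:\alpha_i>0\},\quad m=|S|,\quad \lambda=\|\alpha\|_2,\quad a=\alpha/\lambda,\quad \varphi=\sum_i a_i^3,\quad \varphi_4=\sum_i a_i^4 .$$
Call $\alpha$ *balanced* if $\alpha_i=1/m$ for all $i\in S$. Jensen's inequality, applied to a variable equal to $a_i<1$ with probability $a_i^2$, gives
$$\lambda\le\varphi<1,\qquad \varphi^2\le\varphi_4<\varphi .$$
We have $\lambda=\varphi$ exactly in the balanced case, and then both equal $m^{-1/2}$.

Let $Z$ be standard normal with distribution function $\Phi$. The Kolmogorov and Wasserstein distances $d_K(W_n,Z)$ and $d_W(W_n,Z)$ are the $L^\infty$ and $L^1$ norms of $P(W_n\le\cdot)-\Phi$.

### Previous results

Wehr and Woo [9] proved the central limit theorem for such sequences. Goldstein [4, Theorem 1.1] proved, under (H) and with $F\in C^2(I^k)$, that
$$d_W(W_n,Z)\le C_\gamma\gamma^n\qquad\text{for every }\gamma\in(\varphi,1).$$
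See also [2, Chapter 4]. Tuntapthai [8] extended the method to a sum of two recursions. To my knowledge Goldstein's rate has not been improved. For the equally weighted diamond lattice with $N=4^n$ bonds it is $N^{-1/2+\epsilon}$. Through $d_K\le C\sqrt{d_W}$ it gives only $N^{-1/4+\epsilon}$ in Kolmogorov distance.

### New results

Call $(F,c)$ *exceptional* if there are an interval $J$ with $c$ in its interior and a function $g\in C^1(J)$ with $g'>0$ such that
$$g(F(x))=\frac1m\sum_{i\in S}g(x_i)\qquad(x\in J^k).$$
This forces $\alpha$ to be balanced. For small $r$ let
$$\omega(r)=\sup\{\|D^2F(x)-D^2F(c\mathbf 1)\|:|x-c\mathbf 1|\le r\}.$$
We shall use the condition

**(D)** Either $\alpha$ is unbalanced, or $\int_{0+}\omega(r)\,dr/r<\infty$.

It holds, for example, whenever $D^2F$ is Hölder continuous at $c\mathbf 1$.

**Theorem 1 (exact rate).** *Assume (H) and (D). Then $\kappa=\lim_n s_n/\varphi^n$ exists and is finite, and for every $p\ge0$,*
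$$|P(W_n\le x)-\Phi(x)|\le \frac{C_p\,\varphi^n}{(1+|x|)^p}\qquad(x\in\mathbb R,\ n\ge0).$$
*In particular $d_K$ and $d_W$ are $O(\varphi^n)$. If $(F,c)$ is not exceptional, then*
$$\lim_{n\to\infty}\frac{d_K(W_n,Z)}{\varphi^n}=\frac{|\kappa|}{6\sqrt{2\pi}},\qquad \lim_{n\to\infty}\frac{d_W(W_n,Z)}{\varphi^n}=\frac{2|\kappa|}{3\sqrt{2\pi e}} .$$
*Under (H) alone, both distances are $o(n\varphi^n)$.*

This follows from an expansion that does not need (D). Write $\|h\|_{(p)}=\sup_x(1+|x|)^p|h(x)|$ and
$$\Psi_n(x)=\Phi(x)+\frac{s_n}{6}(1-x^2)\Phi'(x),\qquad \mathcal E_n(x)=P(W_n\le x)-\Psi_n(x).$$

**Theorem 2 (Edgeworth expansion).** *Assume (H), and let $p\ge0$.*

1. *If $\alpha$ is unbalanced, then $\|\mathcal E_n\|_{(p)}=O(n\theta^n)$, where $\theta=\max(\lambda,\varphi_4)<\varphi$.*
2. *If $\alpha$ is balanced and $(F,c)$ is not exceptional, then $\|\mathcal E_n\|_{(p)}=o(\varphi^n)$.*
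3. *If $(F,c)$ is exceptional, then $\|\mathcal E_n\|_{(p)}=O(\varphi^n)$.*

No regularity of the law of $X_0$ is assumed; it may have just two atoms. The constant $\kappa$ can vanish for particular $X_0$, for instance by symmetry. However, the rate cannot be improved for any $F$, and neither (D) nor the exclusion of exceptional pairs can be dropped.

**Theorem 3 (sharpness).** *In (a) and (b), let $c$ be an interior point of $I$, and let $F$ satisfy the conditions that (H) imposes on it at $c$.*

*(a) Assume (D), and let $\xi$ be bounded with mean $0$ and variance $1$. For small $\epsilon>0$ there is $z=c+O(\epsilon^2)$ such that $X_0=z+\epsilon\xi$ satisfies (H) with limit $c$, and $\kappa=E\xi^3+O(\epsilon)$. If $E\xi^3\ne0$ and $\epsilon$ is small, then $d_K\asymp d_W\asymp\varphi^n$.*

*(b) If $(F,c)$ is exceptional, there is a two-valued $X_0$ with limit $c$ for which $\liminf_n\varphi^{-n}\|\mathcal E_n\|_{(0)}>0$.*

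*(c) For each $b\in(0,1)$ there are an averaging $F\in C^2(I^2)$ and a two-valued $X_0$ satisfying (H) for which $d_K\asymp d_W\asymp n^{1-b}\varphi^n$.*

**Corollary 4 (diamond lattice).** *Let $I\subset(0,\infty)$ and*
$$F(x)=\Big(\frac1{w_1x_1}+\frac1{w_2x_2}\Big)^{-1}+\Big(\frac1{w_3x_3}+\frac1{w_4x_4}\Big)^{-1},\qquad w_i>0,\quad F(\mathbf 1)=1 .$$
*For every nonconstant $I$-valued $X_0$, all conclusions of Theorem 1 hold, and $\|\mathcal E_n\|_{(p)}=o(\varphi^n)$. For equal weights, $\varphi^n=N^{-1/2}$ with $N=4^n$.*

### Method and credits

In the balanced case the nonlinearity of $F$ has size $\lambda^n=\varphi^n$ at step $n$, which suggests a total error of $n\varphi^n$. Section 3 shows that the averaging property cancels the responsible term. Sections 4 and 5 control the characteristic function of $W_n$ up to frequencies of order $\lambda^{-n}$. A rigidity lemma shows that one can reach arbitrarily large multiples of $\lambda^{-n}$ unless $(F,c)$ is exceptional.

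Section 2 follows arguments of [9] and [4, Proposition 4.1], with a slightly sharper conclusion. Bernoulli decompositions are a classical tool; see [1] for their use with nonlinear functions. The auxiliary function in Lemma 8 is modelled on the sub-actions of ergodic optimization [5]. Lemma 12 is a weighted form of Esseen's smoothing inequality [3], of the kind found in [6, Chapter VI].

Constants $C,\delta>0$ may change from line to line and never depend on $n$ or $t$. A sequence is *negligible* if it is $O(\rho^n)$ for every $\rho>0$. We assume (H) throughout Sections 2–6.

## 2. Supports and moments

Let $\Sigma_n$ be the support of $X_n$, and let $I_0$ be the convex hull of $\Sigma_0$.

**Lemma 5.** *(a) The sets $\Sigma_n$ increase, and their union is dense in $I_0$.*

*(b) For every $r>0$, $P(|X_n-c|>r)$ is negligible.*

*Proof.* (a) We have $\Sigma_{n+1}=F(\Sigma_n^k)$. By (A1) this set contains $\Sigma_n$ and lies in $I_0$. The closure $\Sigma$ of the union satisfies $F(\Sigma^k)\subset\Sigma$, so by (A3) it has no gaps.

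(b) Let $u$ be the infimum of those $y\ge c$ for which $P(X_n>y)$ is negligible, and suppose $u>c$. By (A2) and (A3), $F<u$ at every vector with one coordinate $u$ and all others $c$. So for some $\delta\in(0,u-c)$, we have $F(x)\le u-\delta$ whenever all coordinates are at most $u+\delta$ and at most one exceeds $c+\delta$. Together with (A1), this gives
$$P(X_{n+1}>u-\delta)\le kP(X_n>u+\delta)+k^2P(X_n>c+\delta)\,P(X_n>u-\delta).$$
The first term is negligible and $P(X_n>c+\delta)\to0$. Hence $P(X_n>u-\delta)$ is negligible, a contradiction. The lower tail is treated symmetrically. ∎

**Lemma 6.** *There is $\sigma>0$ such that*
$$\sigma_n=\sigma\lambda^n+O(\lambda^{2n}),\qquad c_n=c+O(\lambda^{2n}),\qquad \sup_n\|W_n\|_p<\infty\quad(1\le p<\infty).$$
*Moreover, $c$ is an interior point of $I_0$.*

*Proof.* Let $Y_n=X_n-X_n'$, where $X_n'$ is an independent copy of $X_n$. Given $\eta>0$, choose an interval $J$, a neighbourhood of $c$ in $I$, such that $|\partial_iF-\alpha_i|\le\eta/k$ on $J^k$. When all $2k$ inputs of $Y_{n+1}$ lie in $J$,
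$$\Big|Y_{n+1}-\sum_i\alpha_iY_{n,i}\Big|\le\frac\eta k\sum_i|Y_{n,i}|.\tag{1}$$
For even $p\ge4$, the multinomial expansion and the symmetry of $Y_n$ give
$$\Big\|\sum_i\alpha_iY_{n,i}\Big\|_p\le\|\alpha\|_p\|Y_n\|_p+\|Y_n\|_{p-2}.$$
By Lemma 5(b) there are therefore negligible $\nu_n$ such that
$$\begin{aligned}\|Y_{n+1}\|_2&\le(\lambda+\eta)\|Y_n\|_2+\nu_n,\\ \|Y_{n+1}\|_p&\le(\|\alpha\|_p+\eta)\|Y_n\|_p+\|Y_n\|_{p-2}+\nu_n .\end{aligned}\tag{2}$$
The first inequality gives $\sigma_n=O(\mu^n)$ for every $\mu>\lambda$. Since $\|\alpha\|_p<\lambda$, the second shows by induction on $p$ that whenever $\mu\ge\lambda$ and $\sigma_n=O(\mu^n)$, we have $\|X_n-c_n\|_p\le\|Y_n\|_p=O(\mu^n)$ for all $p$.

Fix $\mu\in(\lambda,\sqrt\lambda)$. Since $c_n\to c$, Taylor's formula and the boundedness of $F$ give, for large $n$,
$$|F(x)-c_n-\nabla F(c_n\mathbf 1)\cdot(x-c_n\mathbf 1)|\le C|x-c_n\mathbf 1|^2\qquad(x\in I^k).\tag{3}$$
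Taking expectations gives $c_{n+1}-c_n=O(\mu^{2n})$, and hence $c_n-c=O(\mu^{2n})$. Then (3) gives
$$|\sigma_{n+1}-\lambda\sigma_n|\le\Big\|X_{n+1}-c_{n+1}-\sum_i\alpha_i(X_{n,i}-c_n)\Big\|_2=O(\mu^{2n}).$$
So $\sigma_n=\sigma\lambda^n+O(\mu^{2n})$ for some $\sigma\ge0$. We may now repeat this paragraph with $\mu=\lambda$.

To see that $\sigma>0$, let $V_n=E[Y_n^2;\,X_n,X_n'\in J]^{1/2}$. Since $c\in I_0$, Lemma 5(a) gives $V_n>0$ for large $n$. By (1), (A1) and symmetry,
$$V_{n+1}\ge(\lambda-\eta)P(X_n\in J)^{k-1}V_n.$$
If we take $\eta<\lambda-\lambda^2$, this excludes $\sigma_n=O(\lambda^{2n})$. So $\sigma>0$, and the three estimates follow.

If $c$ were an endpoint of $I_0$, then $E|X_n-c|=|c_n-c|=O(\lambda^{2n})$, so $E|W_n|\to0$. This is impossible, since $EW_n^2=1$ and $EW_n^4$ is bounded. ∎

Fix a compactly supported $\tilde F\in C^2(\mathbb R^k)$ equal to $F$ near $c\mathbf 1$, and use it to define $\omega(r)$ for all $r$. From now on $J\subset I_0$ is a compact interval centred at $c$, so small that $F=\tilde F$ near $J^k$ and, for some $b_0<1$,
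$$0<\partial_iF\le b_0\quad\text{on }J^k\qquad(i\in S).$$

## 3. One step of the recursion

Let $\mathbf W=(W_{n,1},\dots,W_{n,k})$ be the standardized inputs of $X_{n+1}$, and put
$$R_n(w)=\frac{\tilde F(c_n\mathbf 1+\sigma_nw)-c_{n+1}}{\sigma_{n+1}}-a\cdot w .$$
Outside an event of negligible probability, $W_{n+1}=a\cdot\mathbf W+R_n(\mathbf W)$. By Lemma 6,
$$|R_n(0)|+|\nabla R_n(0)|+\sup\|D^2R_n\|\le C\lambda^n.\tag{4}$$
Define
$$f_n(t)=Ee^{\mathrm itW_n},\qquad e_n(t)=f_{n+1}(t)-\prod_{i\in S}f_n(a_it).$$
Both $W_{n+1}$ and $a\cdot\mathbf W$ have mean $0$ and variance $1$, so $e_n(0)=e_n'(0)=e_n''(0)=0$.

We first record a crude rate. By (4) and the moment bounds, $|e_n^{(j)}(t)|\le C\lambda^n(1+|t|)$. Using $j=3$ for $|t|\le1$ and $j=0$ otherwise gives $|e_n(t)|\le C\lambda^n|t|^3$. Thus
$$z_n=\sup_{t\ne0}|f_n(t)-e^{-t^2/2}|/|t|^3$$
satisfies $z_{n+1}\le\varphi z_n+C\lambda^n$, and $z_n=O(n\varphi^n)$. Esseen's inequality gives $d_K\le Cz_n^{1/4}$, and Chebyshev's inequality gives $d_W\le Cd_K^{1/2}$. Under the quantile coupling, $d_W=\|W_n-Z\|_1$. Interpolating with the fourth moments, we find $\rho\in(\lambda,1)$ such that
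$$\|W_n-Z\|_2\le C\rho^n.\tag{5}$$

Let $\mathbf Z$ be standard normal in $\mathbb R^k$, and define the uniformly bounded random variables
$$H_n=a^{\mathsf T}D^2\tilde F(c_n\mathbf 1+\sigma_n\mathbf Z)\,a .$$

**Lemma 7.** *(a) $s_{n+1}=\varphi s_n+3(\sigma_n^2/\sigma_{n+1})\,EH_n+O(\lambda^n\rho^n)$.*

*(b) For each $j\ge0$ and all $t$,*
$$|e_n^{(j)}(t)|\le C\lambda^n\Big(\frac{\|H_n\|_2}{1+|t|}+\rho^n(1+t^2)\Big).$$

*(c) If $\alpha$ is balanced, then $\|H_n\|_2\le\omega(\lambda^{n/2})+C\lambda^{n/2}$.*

*Proof.* Let $\chi(x)=(\mathrm ix)^je^{\mathrm itx}$. Both $|\chi'|$ and $|\chi''|$ are at most $C(1+t^2)(1+|x|)^j$. By Taylor's formula and (4),
$$e_n^{(j)}(t)=E\chi(W_{n+1})-E\chi(a\cdot\mathbf W)=E[R_n(\mathbf W)\chi'(a\cdot\mathbf W)]+O(\lambda^{2n}(1+t^2)).$$
The gradient of $w\mapsto R_n(w)\chi'(a\cdot w)$ is bounded by $C\lambda^n(1+t^2)(1+|w|)^{j+2}$. So by (5) and Cauchy–Schwarz, replacing $\mathbf W$ by $\mathbf Z$ costs $O(\lambda^n\rho^n(1+t^2))$.

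Write $\mathbf Z=\zeta a+\mathbf Z^\perp$, where $\zeta=a\cdot\mathbf Z$ is independent of $\mathbf Z^\perp$. Put $r_n(x)=ER_n(xa+\mathbf Z^\perp)$. Then
$$e_n^{(j)}(t)=E[r_n(\zeta)\chi'(\zeta)]+O(\lambda^n\rho^n(1+t^2)),\qquad r_n''(\zeta)=\frac{\sigma_n^2}{\sigma_{n+1}}E[H_n\mid\zeta].\tag{6}$$
Take $t=0$. The cases $j=1,2$ show that $Er_n(\zeta)$ and $E\zeta r_n(\zeta)=Er_n'(\zeta)$ are $O(\lambda^n\rho^n)$. The case $j=3$, together with $E\zeta^2r_n(\zeta)=Er_n(\zeta)+Er_n''(\zeta)$, gives (a).

Two applications of the Gaussian Poincaré inequality now give
$$\|r_n(\zeta)\|_2+\|r_n'(\zeta)\|_2+\|r_n''(\zeta)\|_2\le C\lambda^n(\|H_n\|_2+\rho^n).$$
For a fixed polynomial $Q$, two integrations by parts therefore yield
$$\Big|\int r_n(x)Q(x)\Phi'(x)e^{\mathrm itx}dx\Big|\le\frac{C\lambda^n(\|H_n\|_2+\rho^n)}{1+t^2}.$$
Since $\chi'(x)=e^{\mathrm itx}(Q_1(x)+tQ_2(x))$ for fixed polynomials $Q_1,Q_2$, (b) follows from (6).

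For (c), let $H=D^2F(c\mathbf 1)$. Differentiating $F(x\mathbf 1)=x$ twice gives $\mathbf 1^{\mathsf T}H\mathbf 1=0$. If $i\notin S$, the nonnegative function $\partial_iF$ has an interior minimum at $c\mathbf 1$, so row $i$ and column $i$ of $H$ vanish. In the balanced case $a$ is a multiple of the indicator of $S$, and hence
$$a^{\mathsf T}Ha=0 .$$
Thus $|H_n|\le\omega(\lambda^{n/2})$ unless $|(c_n-c)\mathbf 1+\sigma_n\mathbf Z|>\lambda^{n/2}$. That event has probability $O(\lambda^n)$ by Chebyshev's inequality. ∎

Divide (a) by $\varphi^{n+1}$ and sum, using $\sigma_n^2/\sigma_{n+1}=\sigma\lambda^{n-1}+O(\lambda^{2n})$. For some constant $\kappa_0$ we obtain
$$\frac{s_n}{\varphi^n}=\kappa_0+\frac{3\sigma}{\lambda\varphi}\sum_{l<n}\Big(\frac\lambda\varphi\Big)^lEH_l+o(1).\tag{7}$$
The series converges if $\alpha$ is unbalanced. If $\alpha$ is balanced, its terms tend to $0$ by (c), and they are summable under the Dini condition. Hence
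$$s_n=o(n\varphi^n)\ \text{ always},\qquad s_n/\varphi^n\ \text{ converges under (D)}.\tag{8}$$

## 4. Rigidity and Bernoulli parts

For $i\in S$ and $y\in J^{k-1}$, let $\tau_{i,y}(x)$ be the value of $F$ with $x$ in position $i$ and $y$ in the other positions. Then $\tau_{i,y}$ maps $J$ into $J$. A *word* of length $\ell\ge0$ is a composition of $\ell$ such maps.

The maps $\tau_{i,y}$ contract by the factor $b_0$, and the functions $\log\tau_{i,y}'$ are uniformly Lipschitz. Summing a geometric series, we get a constant $C_0$ such that every word $\tau$ satisfies
$$|\log\tau'(x)-\log\tau'(x')|\le C_0|x-x'|\qquad(x,x'\in J).\tag{9}$$

**Lemma 8 (rigidity).** *Suppose $\alpha$ is balanced and $(F,c)$ is not exceptional. Then for every $\epsilon>0$ there is a word $\tau$, of some length $\ell$, with $\sup_J\tau'<\epsilon m^{-\ell}$.*

*Proof.* Let $v(x)=\inf m^{\ell}\tau'(x)\in[0,1]$, where the infimum is over all words $\tau$ and $\ell$ is the length of $\tau$. If $v(c)=0$, the claim follows from (9).

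Otherwise (9) shows that $v$ is positive and continuous on $J$. Restricting the infimum to words whose first map is a given $\tau_{i,y}$ gives
$$v(x_i)\le m\,\partial_iF(x)\,v(F(x))\qquad(x\in J^k,\ i\in S).$$
Let $g$ be a primitive of $v$, and put
$$G(x)=g(F(x))-\frac1m\sum_{i\in S}g(x_i).$$
Then $G$ is nondecreasing in every variable: for $i\in S$ by the last inequality, and for $i\notin S$ by (A2). Also $G$ vanishes on the diagonal. Every $x$ lies coordinatewise between $(\min_i x_i)\mathbf 1$ and $(\max_i x_i)\mathbf 1$, so $G\equiv0$. Thus $(F,c)$ is exceptional, a contradiction. ∎

A *pair at level $n$* is a random vector $(X,X')$ whose two marginals both have the law of $X_n$. Put
$$B_n(u)=\sup u^{-2}E\big[(X-X')^2;\ |X-X'|\le u\big],$$
where the supremum is over such pairs. Clearly
$$B_n(u')\ge(u/u')^2B_n(u)\qquad(u'\ge u).\tag{10}$$
Call $A>0$ *admissible* if
$$\liminf_{n\to\infty}\ \inf\{B_n(u):\lambda^{2n}/A\le u\le\lambda^n\}>0 .$$

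**Lemma 9.** *Some $A>0$ is admissible. If $\alpha$ is balanced and $(F,c)$ is not exceptional, then every $A>0$ is admissible.*

*Proof.* A pair at level $l$ can be moved to level $l+1$ as follows. Choose a position $i$, take a vector $y$ of $k-1$ fresh independent copies of $X_l$, and apply $F$ with $X$, respectively $X'$, in position $i$ and $y$ elsewhere. When all values lie in $J$, the new pair is $(\tau_{i,y}X,\tau_{i,y}X')$.

Choose $i_0\in S$ with $\alpha_{i_0}=\beta:=\min_{i\in S}\alpha_i$. Note that $\beta\le\lambda^2$. Call a step from level $l$ *regular* if $i=i_0$ and all coordinates of $y$ are within $\lambda^{l/2}$ of $c$. By Lemma 6 and Chebyshev's inequality, we may choose $l_0$ so that $c\pm\lambda^{l_0/2}\in J$ and
$$k\sum_{l\ge l_0}P(|X_l-c|>\lambda^{l/2})\le\tfrac12 .$$

Let $\tau$ be a composition of regular steps from level $j\ge l_0$ to level $n$. The orbit $(x_l)$ of any point of $J$ satisfies $|x_{l+1}-c|\le b_0|x_l-c|+\lambda^{l/2}$, so $\sum_l|x_l-c|\le C$. Since $\log\partial_{i_0}F$ is Lipschitz on $J^k$, there is $K\ge1$, independent of $j$ and $n$, such that
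$$K^{-1}\beta^{n-j}\le\tau'\le K\beta^{n-j}\quad\text{on }J.\tag{11}$$

By (5) and Lemma 6, after increasing $l_0$, there is $p_0>0$ such that for every $j\ge l_0$ two independent copies of $X_j$ satisfy
$$X_j,X_j'\in J,\qquad \lambda^j/(2K)\le|X_j-X_j'|\le\lambda^j/K\tag{12}$$
with probability at least $p_0$.

Move this pair to level $n$ through position $i_0$, and put $u_j=\lambda^j\beta^{n-j}$. With probability at least $p_0/2$, (12) holds and all steps are regular. The final difference then lies in $[u_j/(2K^2),u_j]$. Hence $B_n(u_j)\ge p_0/(8K^4)$ for $l_0\le j\le n$. The $u_j$ form a geometric progression with ratio $\lambda/\beta$, from $u_{l_0}\le\lambda^{2n-l_0}$ to $u_n=\lambda^n$. By (10), $A=\lambda^{l_0}$ is admissible.

Now suppose $\alpha$ is balanced and $(F,c)$ is not exceptional, so that $\beta=\lambda^2=1/m$. Given $\epsilon\in(0,1)$, take a word of length $\ell$ from Lemma 8. Its derivative bound persists when its parameters $y$ range over some nonempty open box in $J^{(k-1)\ell}$. By Lemma 5(a) and $J\subset I_0$, there is $l_1\ge l_0$ such that the fresh copies at levels $l_1,\dots,l_1+\ell-1$ fall in this box with positive probability.

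Start from (12) at level $l_0$. Use regular steps up to level $l_1$, then the $\ell$ steps of the word, and then regular steps up to level $n$. With probability bounded below uniformly in $n$, the final difference lies in
$$[\delta\lambda^{2n},\ K\lambda^{-l_0}\epsilon\lambda^{2n}],$$
where $\delta>0$ depends on $\epsilon$ but not on $n$. Thus $\liminf_nB_n(K\lambda^{-l_0}\epsilon\lambda^{2n})>0$. Since $K$ and $l_0$ do not depend on $\epsilon$, (10) and the first part show that every $A$ is admissible. ∎

We use $B_n$ through the following representation. If $B_n(u)>4\delta$, then
$$X_n\overset d=M+\xi D,\qquad 0\le D\le u/2,\qquad ED^2\ge\delta u^2,\tag{13}$$
where $\xi$ is a uniform random sign independent of $(M,D)$. To see this, take a pair witnessing $B_n(u)>4\delta$, and make it exchangeable by a random swap. Put $(M,D)=(\frac12(X+X'),\frac12|X-X'|)$ if $|X-X'|\le u$, and $(M,D)=(X,0)$ otherwise.

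## 5. High frequencies

**Proposition 10.** *There is $\eta>0$ with the following property. Let $A$ be admissible, let $T_n=\sigma A\lambda^{-n}/4$, and let $j\ge0$. Then there are $C,\delta>0$ such that, for large $n$,*
$$|f_n^{(j)}(t)|\le Ce^{-\delta|t|^\eta}+C\lambda^n|t|^{-1/2}\qquad(1\le|t|\le T_n).$$

*Proof.* The functions $f_n^{(j)}$ are uniformly bounded, so we may assume that $|t|$ exceeds a large constant.

*Choice of depth.* Let $G_q$ be the $q$-fold hierarchical iterate of $\tilde F$. It is a function of $k^q$ variables, indexed by $v\in\{1,\dots,k\}^q$. Put $\alpha_v=\alpha_{v_1}\cdots\alpha_{v_q}$. By the chain rule there is $L\ge1$ such that
$$\sum_{v,w}\sup|\partial_v\partial_wG_q|\le L^q\qquad(q\ge1).$$
Recall $\beta=\min_{i\in S}\alpha_i$. Put $\Lambda=\max(k,L\beta^{-2})$, and let $q$ be the largest integer with $\Lambda^q\le|t|^{1/2}$. Then $2^q\ge|t|^\eta/2$, where $\eta=\log2/(2\log\Lambda)$. Since $\Lambda\ge\lambda^{-4}$ and $|t|\le T_n$, we also have $q\le n/2$ for large $n$.

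Let $V=\{v\in S^q:\alpha_v\le2\lambda^{2q}\}$. Since $\sum_v\alpha_v=1$ and $\lambda^2\ge1/m$,
$$|V|\ge m^q/2\ge|t|^\eta/4 .$$
For $v\in V$ put $u_v=\sigma_n/(|t|\alpha_v)$. For large $n$ we have $\sigma\lambda^n/2\le\sigma_n\le2\sigma\lambda^n$. Also $\alpha_v\ge\beta^q\ge|t|^{-1/2}$. Hence
$$\lambda^{2(n-q)}/A\le u_v\le2\sigma\lambda^n|t|^{-1/2}\le\lambda^{n}\le\lambda^{n-q}.$$

*Linearization in the signs.* Realize $X_n$ from $k^q$ independent copies $X_v$ of $X_{n-q}$. By admissibility and (13), we may write $X_v=M_v+\xi_vD_v$, independently over $v$, with
$$0\le D_v\le u_v/2,\qquad ED_v^2\ge\delta u_v^2\qquad(v\in V),$$
and with $D_v=0$ for $v\notin V$.

Let $\Omega$ be the event that $|M_v-c|\le\lambda^{n/4}$ for all $v$. For every $p$ we have $\|M_v-c\|_p\le C_p\lambda^{n/2}$. So $P(\Omega^c)\le C_p^pk^n\lambda^{pn/4}$, which shows that $P(\Omega^c)$ is negligible, uniformly in $t$.

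On $\Omega$, for large $n$, all $X_v$ lie in $J$, so $X_n=G_q((X_v)_v)$. By (A1), all intermediate values in the computation of $G_q(M)$ are within $\lambda^{n/4}$ of $c$. Therefore
$$\partial_vG_q(M)=\alpha_v\big(1+O(\lambda^{n/4})\big)^q\in[\alpha_v/2,\,2\alpha_v]\qquad(v\in V).$$
Put
$$U=\frac{G_q(M)-c_n}{\sigma_n},\qquad b_v=\frac{D_v\,\partial_vG_q(M)}{\sigma_n},\qquad \tilde W=U+\sum_{v\in V}\xi_vb_v .$$
On $\Omega$ we have
$$\frac{D_v}{2u_v}\le|tb_v|\le1,\qquad \sum_{v\in V}|b_v|\le\frac{k^q}{|t|}\le1,\tag{14}$$
and Taylor's formula gives
$$|W_n-\tilde W|\le\frac{L^q\max_vu_v^2}{\sigma_n}\le\frac{L^q\beta^{-2q}\sigma_n}{t^2}\le\sigma_n|t|^{-3/2}.$$
In particular $|U|\le|W_n|+2$ on $\Omega$. With $\chi(x)=(\mathrm ix)^je^{\mathrm itx}$, the moment bounds give
$$f_n^{(j)}(t)=E[\chi(\tilde W);\Omega]+O(\lambda^n|t|^{-1/2}).$$
The negligible contribution of $\Omega^c$ is absorbed here because $|t|\le T_n$.

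*Averaging over the signs.* The event $\Omega$ is determined by $(M,D)$. Given $(M,D)$, the expectation of $\chi(\tilde W)$ is the $j$th derivative at $s=t$ of $e^{\mathrm isU}\prod_{v\in V}\cos(sb_v)$. On $\Omega$, by Leibniz' rule, (14) and $\cos1>1/2$, its modulus is at most
$$2^j(|U|+1)^j\prod_{v\in V}\cos(tb_v).$$
Now $\cos^2x\le1-x^2/2$ for $|x|\le1$. By Cauchy–Schwarz, (14) and independence,
$$|E[\chi(\tilde W);\Omega]|\le C\prod_{v\in V}\Big(1-\frac{ED_v^2}{8u_v^2}\Big)^{1/2}\le Ce^{-\delta|V|/16}.$$
Since $|V|\ge|t|^\eta/4$, the proof is complete. ∎

## 6. Proof of Theorems 1 and 2

The Fourier–Stieltjes transform of $\Psi_n$ is
$$g_n(t)=e^{-t^2/2}\big(1+s_n(\mathrm it)^3/6\big).$$
Put $\Delta_n=f_n-g_n$, so that $\Delta_n^{(j)}(0)=0$ for $j\le3$.

It suffices to treat integers $p\ge3$. Put $d=p+1$ and
$$|h|_d(t)=\sum_{j=0}^d|h^{(j)}(t)|/j!\,,$$
so that $|h_1h_2|_d\le|h_1|_d|h_2|_d$. With $\eta$ from Proposition 10, define
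$$t_n=n^{2/\eta},\qquad \varepsilon_n=\lambda^n(\|H_n\|_2+\rho^{n/2})+s_n^2,\qquad \delta_0=1,\qquad\delta_{n+1}=\varphi_4\delta_n+\varepsilon_n .$$
If $\alpha$ is unbalanced, (8) gives $\varepsilon_n=O(\lambda^n+\varphi^{2n})=O(\theta^n)$. If $\alpha$ is balanced, (8) and Lemma 7(c) give $\varepsilon_n=o(\varphi^n)$. Since $\varphi_4<\varphi$, it follows that
$$\delta_n=o(\varphi^n)\ \text{ always},\qquad \delta_n=O(n\theta^n)\ \text{ if $\alpha$ is unbalanced}.\tag{15}$$

**Lemma 11 (low frequencies).** *We have*
$$N_n:=\sup_{|t|\le t_n}(1+|t|)\,|\Delta_n|_d(t)=O(\delta_n).$$

*Proof.* Telescoping the difference $\prod_if_n(a_it)-\prod_ig_n(a_it)$ gives
$$\Delta_{n+1}(t)=\sum_{i\in S}\Delta_n(a_it)Q_{n,i}(t)+\tilde e_n(t),\tag{16}$$
where
$$Q_{n,i}(t)=\prod_{l\in S,\,l<i}f_n(a_lt)\prod_{l\in S,\,l>i}g_n(a_lt),\qquad \tilde e_n(t)=e_n(t)+\prod_{i\in S}g_n(a_it)-g_{n+1}(t).$$
The function $\tilde e_n-e_n$ is $e^{-t^2/2}$ times a polynomial of degree at most $3m$, with coefficients $O(|s_{n+1}-\varphi s_n|+s_n^2)$. So Lemma 7 gives
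$$(1+|t|)\,|\tilde e_n|_d(t)\le C\varepsilon_n\qquad(|t|\le t_{n+1}).$$

Since $m\ge2$, each $Q_{n,i}$ has at least one factor. By Lemma 9 and Proposition 10 there is therefore a constant $t_*$ such that, for large $n$,
$$\sum_{i\in S}a_i^{-1}|Q_{n,i}|_d(t)\le\varphi_4\qquad(t_*\le|t|\le t_{n+1}).$$
For large $n$ we have $a_it_{n+1}\le t_n$. Also $1+|t|\le a_i^{-1}(1+a_i|t|)$. So (16) gives
$$(1+|t|)\,|\Delta_{n+1}|_d(t)\le\varphi_4N_n+C\varepsilon_n\qquad(t_*\le|t|\le t_{n+1}).\tag{17}$$

On $[-t_*,t_*]$ put $\Gamma_n(t)=e^{t^2/2}\Delta_n(t)$, and let
$$N_n'=\max_{4\le j\le d}\ \sup_{|t|\le t_*}|\Gamma_n^{(j)}(t)| .$$
The derivatives of $\Gamma_n$ of order at most $3$ vanish at $0$, so they are $O(N_n')$ on this interval. Multiplying (16) by $e^{t^2/2}$ gives
$$\Gamma_{n+1}(t)=\sum_{i\in S}\Gamma_n(a_it)\,e^{(1-a_i^2)t^2/2}Q_{n,i}(t)+e^{t^2/2}\tilde e_n(t).$$
By (5) and the moment bounds, both $f_n$ and $g_n$ equal $e^{-t^2/2}+O(\rho^n)$ in $C^d[-t_*,t_*]$. Hence $e^{(1-a_i^2)t^2/2}Q_{n,i}(t)=1+O(\rho^n)$ in that space. Since $\sum_ia_i^j\le\varphi_4$ for $j\ge4$, we get, for large $n$,
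$$N_{n+1}'\le\varphi_4(1+C\rho^n)N_n'+C\varepsilon_n .$$
The product $\prod_n(1+C\rho^n)$ converges, so $N_n'=O(\delta_n)$. Combined with (17), this gives
$$N_{n+1}\le\max(C\delta_{n+1},\ \varphi_4N_n+C\varepsilon_n)$$
for large $n$. The lemma follows by induction. ∎

**Lemma 12 (smoothing).** *There are constants $C_1,T_*$, independent of $n$, such that for $T\ge T_*$,*
$$\|\mathcal E_n\|_{(p)}\le C_1\Big(\sup_{|t|\le1}|\Delta_n|_d(t)+\int_{1\le|t|\le T}\frac{|\Delta_n|_d(t)}{|t|}\,dt+\frac1T\Big).$$

*Proof.* Let $\mathcal K$ be a Schwartz probability density whose Fourier transform is supported in $[-1,1]$. Choose $T_*\ge1$ with
$$\int_{|z|>T_*}(2+|z|)^p\mathcal K(z)\,dz\le\tfrac14.$$
Put $\mathcal E^T(x)=\int\mathcal E_n(x-z/T)\mathcal K(z)\,dz$ and $\mathcal M=\|\mathcal E_n\|_{(p)}<\infty$.

Suppose $\mathcal E_n(x)\ge0$, and let $x_z=x+(T_*-z)/T$. Distribution functions are monotone and $\sup_n\|\Psi_n'\|_{(p)}<\infty$. So for $|z|\le T_*$,
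$$\mathcal E_n(x_z)\ge\mathcal E_n(x)-CT^{-1}(1+|x|)^{-p}.$$
For all $z$ we have $|\mathcal E_n(x_z)|\le\mathcal M(2+|z|)^p(1+|x|)^{-p}$. Integrating against $\mathcal K$ gives
$$\tfrac34(1+|x|)^p|\mathcal E_n(x)|\le2^p\|\mathcal E^T\|_{(p)}+C/T+\mathcal M/4 .$$
If $\mathcal E_n(x)<0$, the same bound follows by shifting to the left. Hence $\mathcal M\le C\|\mathcal E^T\|_{(p)}+C/T$.

The Fourier transform of $\mathcal E^T$ is $\mathrm i\,t^{-1}\Delta_n(t)\hat{\mathcal K}(t/T)$. By Fourier inversion,
$$\|\mathcal E^T\|_{(p)}\le C\sum_{j\le p}\int_{-T}^T\big|(\Delta_n(t)/t)^{(j)}\big|\,dt.$$
For $|t|\ge1$ the integrand is at most $C|\Delta_n|_d(t)/|t|$. For $|t|\le1$, use $\Delta_n(t)/t=\int_0^1\Delta_n'(ut)\,du$. ∎

**Proof of Theorem 2.** Let $A$ be admissible, and apply Lemma 12 with $T=T_n$. By Lemma 11, the range $|t|\le t_n$ contributes $O(\delta_n)$. By Proposition 10 and the Gaussian decay of $g_n$, the remaining range contributes at most
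$$C\int_{t_n}^\infty\big(e^{-\delta t^\eta}+\lambda^nt^{-1/2}\big)\frac{dt}t=o(\lambda^n),$$
because $t_n^\eta=n^2$. Therefore
$$\|\mathcal E_n\|_{(p)}\le O(\delta_n)+o(\lambda^n)+\frac{4C_1}{\sigma A}\lambda^n ,$$
where $C_1$ does not depend on $A$. Parts 1 and 3 follow from (15) and the existence of one admissible $A$. In part 2 every $A$ is admissible by Lemma 9. Divide by $\varphi^n=\lambda^n$, let $n\to\infty$, and then let $A\to\infty$. ∎

**Proof of Theorem 1.** Combine Theorem 2 with (8). The constants come from
$$\sup_x|1-x^2|\Phi'(x)=\frac1{\sqrt{2\pi}},\qquad \int|1-x^2|\Phi'(x)\,dx=\frac4{\sqrt{2\pi e}}.\qquad∎$$

We also record a lower bound that holds in the exceptional case too. Let $h(x)=\int\sin(tx)w(t)\,dt$, where $w\ge0$ is a nonzero smooth function with compact support in $(0,1)$. Then $h$ is a Schwartz function with $Eh(Z)=0$, and Lemma 11 gives
$$Eh(W_n)=-\frac{s_n}6\int t^3e^{-t^2/2}w(t)\,dt+O(\delta_n).$$
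The modulus of the left side is at most $\|h'\|_1d_K$ and at most $\|h'\|_\infty d_W$. Hence
$$\min(d_K,d_W)\ge\delta|s_n|-o(\varphi^n).\tag{18}$$

## 7. Sharpness and the diamond lattice

**Proof of Theorem 3(a).** Fix $\tilde F$, and let $X_0=z+\epsilon\xi$ with $|z-c|\le\epsilon$. The constants in the estimates below do not depend on $n$, $z$ or the small number $\epsilon$.

By (A1), every $X_n$ lies within $C\epsilon$ of $c$. So (2) holds with $\nu_n=0$ and $\eta=C\epsilon$, and (3) holds for all $n$. Fix $\mu\in(\lambda,\sqrt\lambda)$. As in Lemma 6,
$$\|X_n-c_n\|_6\le C\epsilon\mu^n,\qquad |c_{n+1}-c_n|\le C\epsilon^2\mu^{2n}.$$
Thus $X_n$ converges in probability to a constant $c(z)=z+O(\epsilon^2)$. As a uniform limit of the functions $z\mapsto c_n$, this constant is continuous in $z$. By the intermediate value theorem, $c(z)=c$ for some $z=c+O(\epsilon^2)$. So far we have not used (D).

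Fix this $z$. Continuing as in Lemma 6 gives $|\sigma_{n+1}-\lambda\sigma_n|\le C\epsilon^2\mu^{2n}$, so $\sigma_n=\epsilon\lambda^n(1+O(\epsilon))$. All these estimates then hold with $\mu=\lambda$. Consequently:

* $\|W_n\|_6\le C$;
* (4) holds with $C\epsilon\lambda^n$ on the right;
* $W_{n+1}=a\cdot\mathbf W+R_n(\mathbf W)$ holds almost surely.

The proofs of (5) and of Lemma 7(a) use only these three facts. So (5) holds uniformly. Each error term in the proof of Lemma 7(a) contains a factor $R_n$ or $\nabla R_n$, and therefore gains a factor $\epsilon$. We obtain
$$|s_{n+1}-\varphi s_n|\le C\epsilon\lambda^n(\|H_n\|_2+\rho^n).$$
Lemma 7(c) also holds uniformly. Dividing by $\varphi^{n+1}$ and summing, we get $\kappa=s_0+O(\epsilon)=E\xi^3+O(\epsilon)$ under (D). The last assertion follows from (18) and Theorem 1. ∎

**Proof of Theorem 3(b).** Let $J$ and $g$ be as in the definition of an exceptional pair. Take a two-valued $X_0$ in $J$ with $Eg(X_0)=g(c)$. Then $g(X_n)$ is the average of $m^n$ independent copies of $g(X_0)$. So $X_n\to c$, and $W_n$ has an atom of mass at least $\delta m^{-n/2}=\delta\varphi^n$. Since $\Psi_n$ is continuous, $\|\mathcal E_n\|_{(0)}\ge\delta\varphi^n/2$. ∎

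**Proof of Theorem 3(c).** Put $u=(x_1+x_2)/\sqrt2$, $v=(x_1-x_2)/\sqrt2$ and $r=|x|$. Define $F(0)=0$ and
$$F(x)=\frac{x_1+x_2}2+\ell(r)Q(x),\qquad Q(x)=\frac{u^2v^2}{r^2},\qquad \ell(r)=\Big(\log\frac1r\Big)^{-b}.$$
The function $Q$ is homogeneous of degree $2$ and smooth away from $0$. Both $r\ell'(r)$ and $r^2\ell''(r)$ are $o(\ell(r))$ as $r\to0$. Hence $F$ is $C^2$ near $0$, with
$$\nabla F(0)=(\tfrac12,\tfrac12),\qquad D^2F(x)=\ell(r)\big(D^2Q(x)+o(1)\big)\quad(x\to0).$$
On a small square $I^2$ centred at $0$, both partial derivatives are positive and $F(x,x)=x$. So $F$ is averaging there. The first part of the proof of (a) gives a two-valued $X_0$ with $X_n\to0$.

Here $H_n=\partial_u^2\tilde F(c_n\mathbf 1+\sigma_n\mathbf Z)$ and $c_n/\sigma_n\to0$. On the event $|\mathbf Z|\le\sigma_n^{-1/2}$, whose complement has negligible probability, we have $|H_n|\le C\ell(\sigma_n)$. By dominated convergence and Gaussian integration by parts,
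$$\frac{EH_n}{\ell(\sigma_n)}\to E\,\partial_u^2Q(\mathbf Z)=E\big[(u^2-1)Q\big].$$
In polar coordinates $(u,v)=(r\cos\vartheta,r\sin\vartheta)$, this limit equals
$$Er^4\,E[\cos^4\vartheta\sin^2\vartheta]-Er^2\,E[\cos^2\vartheta\sin^2\vartheta]=\tfrac8{16}-\tfrac28=\tfrac14 .$$
Since $\ell(\sigma_n)\asymp n^{-b}$ and $\lambda=\varphi$, formula (7) gives $s_n\asymp n^{1-b}\varphi^n$. By Theorem 2, $\|\mathcal E_n\|_{(2)}=O(\varphi^n)$, and the claim follows. ∎

**Proof of Corollary 4.** The function $F$ is smooth, has positive partial derivatives and satisfies $F(x\mathbf 1)=x$. So it is averaging, and (D) holds at every point. Its gradient on the diagonal is a constant vector $\alpha$.

The weak law for such networks goes back to Shneiberg [7]. Here it follows from the identity
$$\Big(\frac1{w_1x_1}+\frac1{w_2x_2}\Big)^{-1}=\alpha_1x_1+\alpha_2x_2-\frac{(w_1w_2)^2(x_1-x_2)^2}{(w_1+w_2)^2(w_1x_1+w_2x_2)}$$
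and its analogue for the other branch. These give $c_n-c_{n+1}\ge\delta\sigma_n^2$. So $c_n$ converges and $\sigma_n\to0$, and (H) holds.

Suppose $(F,c)$ were exceptional. Then $g'(F(x))\,\partial_1F(x)=g'(x_1)/4$ near $c\mathbf 1$. Now $\partial_1F$ does not depend on $x_3$, while $F$ is strictly increasing in $x_3$. So $g'$ is constant near $c$, and $F$ is affine near $c\mathbf 1$. This contradicts the identity above. Theorems 1 and 2 therefore apply. For equal weights, $\alpha=\frac14\mathbf 1$ and $\varphi=\frac12$. ∎
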